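\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{A short proof of the optimum guaranteed confidence\\
in inverse binomial sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probability $p$ is to be estimated by inverse binomial sampling, with
accuracy measured by the confidence $P[p/\mu_2\le\hat p\le p\mu_1]$.
Mendo and Hernando determined the largest confidence that a randomized
or non-randomized estimator can guarantee for unknown $p$, and gave a
non-randomized estimator that attains it under conditions on
$\mu_1\mu_2$. Short, self-contained proofs of both results are
presented. The upper bound follows by comparing two values of $p$ and
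telescoping. Attainment follows from an identity that links the sampling
schemes with $r$ and $r+1$ successes, and is obtained under a weaker
condition than the original ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let independent trials with success probability $p\in(0,1)$ be carried
out until the $r$th success, and let $N$ be the number of trials used.
This procedure is known as inverse binomial sampling \citep{Haldane45}.
For fixed $\mu_1,\mu_2>1$, the \emph{confidence} of an estimator
$\hat p$ is
\[
c(p)=P_p[p/\mu_2\le\hat p\le p\mu_1].
\]
Since $p$ is unknown, the quantity to be maximized is the infimum of
$c(p)$ over $p$.

\citet{MH06,MH08} obtained lower bounds on the confidence of $(r-1)/N$
that hold for all $p$. The optimization over all estimators was
subsequently addressed by \citet{MH10}. They showed that
$\liminf_{p\to0}c(p)$ has an explicit maximum $c^*$, and that an
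estimator proportional to $1/(N+1)$ has $c(p)\ge c^*$ for all $p$ if
$\mu_1\mu_2$ is large enough. Their proof of the first result takes
several pages. It finds a best assignment of the values of $N$ to a
geometric sequence of intervals, estimates its performance through a
uniform local limit theorem, and treats randomization and probability
masses at the end-points separately. Their proof of the second result
relies on tail estimates from the two earlier papers. \citet{Mendo12}
extended the first result to general loss functions, again by means of
the local limit theorem. In a different direction, \citet{Huber17}
constructed a randomized estimator whose relative error has the same
distribution for every $p$.

This paper proves the three theorems of \citet{MH10} by simpler
arguments, which require only calculus and the Poisson limit of the
binomial distribution. The two main steps are the following:
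\begin{itemize}
\item the confidence of any estimator is bounded by a total variation
distance plus a telescoping term, which gives the upper bound $c^*$;
\item the distribution function of $N+1$ is written as a mixture of two
binomial tails plus a term of known sign, which gives $c(p)>c^*$ for all
$p$.
\end{itemize}
Several ingredients are classical. Bounding estimation accuracy through
a test between two parameter values is the two-point method of
\citet{LeCam73}, and was used for intervals of fixed length by
\citet{Huber68}. The use of a geometric sequence of values of $p$ is due
to \citet{MH10}. The comparison of binomial and Poisson tails by
monotonicity in the number of trials goes back to \citet{AS67}; see also
\citet{JS68}. The form needed here is proved in full.

Section~\ref{sec:asympt} states the upper bound, and
Section~\ref{sec:opt} the results on estimators that attain it.
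Section~\ref{sec:disc} compares these with earlier work. All proofs are
collected in Section~\ref{sec:proofs}.

\section{Asymptotic analysis}\label{sec:asympt}

As in \citet{MH10}, $r\ge3$ throughout. The probability function of $N$
is
\begin{equation}\label{eq:f}
f_p(n)=\binom{n-1}{r-1}p^r(1-p)^{n-r},\qquad n\ge r,
\end{equation}
with $f_p(n)=0$ for $n<r$. An \emph{estimator} is a real random variable
whose conditional distribution given $N$ does not depend on $p$. By
sufficiency of $N$, this covers every randomized or non-randomized
function of the observed trials. A level $c_0$ is \emph{globally
guaranteed} if $c(p)\ge c_0$ for all $p\in(0,1)$, and
\emph{asymptotically guaranteed} if this holds for all sufficiently
small $p$.

For integer $s\ge1$ and $x>0$, let
\[
\gamma(s,x)=\frac1{(s-1)!}\int_0^x u^{s-1}e^{-u}\,du
=\sum_{k\ge s}\frac{x^ke^{-x}}{k!},
\]
and for $t>1$ let
\[
a(t)=\frac{r\log t}{t-1},\qquad b(t)=t\,a(t),\qquad
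C(t)=\gamma(r,b(t))-\gamma(r,a(t)).
\]
The constants of the problem are
\begin{equation}\label{eq:const}
M=\mu_1\mu_2,\quad a=a(M),\quad b=b(M),\quad c^*=C(M),\quad
\Omega^*=\mu_1a=b/\mu_2.
\end{equation}

\begin{theorem}\label{th:upper}
Every estimator satisfies $\liminf_{p\to0}c(p)\le c^*$. Equality holds
for $\hat p=\Omega^*/N$.
\end{theorem}

This is Theorem~1 of \citet{MH10}. In particular, a level above $c^*$
cannot be guaranteed, whether globally or asymptotically.

\section{Optimum non-randomized estimators}\label{sec:opt}

The level $c^*$ itself can be asymptotically guaranteed for every $M$.
The following statement is Theorem~2 of \citet{MH10}.

\begin{theorem}\label{th:asympt}
If
\begin{equation}\label{eq:d}
d>\frac12\left(\frac{M+1}{M-1}-r\right),
\end{equation}
then $\hat p=\Omega^*/(N+d)$ asymptotically guarantees $c^*$.
\end{theorem}

For $d=1$, a single condition on $M$ makes the guarantee global.

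\begin{theorem}\label{th:global}
If
\begin{equation}\label{eq:cond}
\frac{M\log M}{M-1}\ge\frac{r+2}{r},
\end{equation}
that is, if $b\ge r+2$, then $\hat p=\Omega^*/(N+1)$ satisfies
$c(p)>c^*$ for all $p\in(0,1)$.
\end{theorem}

By Theorem~\ref{th:upper}, this estimator then maximizes $\inf_p c(p)$
among all estimators. Theorem~3 of \citet{MH10} is recovered as a
special case.

\begin{corollary}\label{cor:MH}
The estimator $\Omega^*/(N+1)$ globally guarantees $c^*$ if
\begin{align}
\frac{M-1}{\log M}&\ge\frac{r+\sqrt r}{r-1},&&r\in\{3,4\},
\label{eq:c34}\\
\text{or}\qquad\frac{M\log M}{M-1}&\ge\frac{r+\sqrt r+1}{r},&&r\ge5.
\label{eq:c5}
\end{align}
Together, these conditions have the form $M\ge h(r)$ with $h$
decreasing.\footnote{The statement in \citet{MH10} reads ``increasing''.
This is a misprint, as the proof given there shows.}
\end{corollary}

\section{Discussion}\label{sec:disc}

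The proof of Theorem~\ref{th:upper} gives a meaning to $c^*$: it is the
limit, as $p\to0$, of the total variation distance between the
distributions of $N$ under $p$ and under $p/M$. The estimator enters
only through conditional probabilities that lie in $[0,1]$, so
randomized estimators need no separate treatment.

Condition \eqref{eq:cond} is close to necessary. If $b<r+1$, then
$p(N+1)>b$ with certainty for $p$ near $1$, and the confidence of
$\Omega^*/(N+1)$ is zero. Thus $b\ge r+1$ is necessary and $b\ge r+2$ is
sufficient. For large $r$, the smallest value of $M-1$ allowed by
\eqref{eq:cond} is asymptotic to $4/r$, compared with $2/\sqrt r$ for
\eqref{eq:c5}.

With randomization, no condition on $M$ is needed. Following
\citet{Huber17}, let $Y$ be the sum of $N$ standard exponential
variables, independent of each other and of the trials. Then
$\mathrm E[e^{-zpY}]=\mathrm E[(1+zp)^{-N}]=(1+z)^{-r}$ for $z\ge0$, so
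$pY$ has distribution function $\gamma(r,\cdot)$, and $\Omega^*/Y$ has
confidence exactly $c^*$ for all $p$. Combined with
Theorem~\ref{th:upper}, this shows that $c^*$ is the maximum globally
guaranteed confidence for every $M>1$.

The proof of Theorem~\ref{th:global} treats the two end-points of the
interval jointly, through the fact that $c^*$ is unchanged when
$\gamma(r,\cdot)$ is replaced by $\gamma(r+1,\cdot)$. This is the
stationarity condition for $\Omega^*$ noted by
\citet[Proposition~1]{Mendo12}. In contrast, \citet{MH10} bound the two
tails separately, in their Proposition~3. According to that proposition,
the confidence of $\Omega/(N+1)$ always exceeds its limit $\bar c$ as
$p\to0$, provided that $\alpha=\Omega/\mu_1\le r-\sqrt r$ and
$\beta=\Omega\mu_2\ge r+\sqrt r+1$. This can fail for $r=3$. Take
$\Omega=1$, $\beta=5.8$ and $p=\beta/(n+2-1/n)$ with $n\to\infty$.
Lemma~\ref{lem:exp} below gives, with $\phi(x)=x^2e^{-x}/2$,
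\[
c(p)-\bar c\le\frac p2
\bigl[(\beta-6)\phi(\beta)+(6-\alpha)\phi(\alpha)\bigr]+o(p),
\]
and the bracket is negative if $\mu_1$ is large. The proposition is not
used here, and Corollary~\ref{cor:MH} shows that the theorem derived
from it is nevertheless true, including for $r=3$.

\section{Proofs}\label{sec:proofs}

Let $S_n$ be the number of successes in $n$ trials, and let
$T_s(n,p)=P_p[S_n\ge s]$. Then $P_p[N\le n]=T_r(n,p)$, and the Poisson
limit theorem states that
\begin{equation}\label{eq:poisson}
T_s(n,p)\to\gamma(s,x)\qquad\text{as }p\to0,\ np\to x>0.
\end{equation}
From \eqref{eq:const}, $b-a=r\log(b/a)$, that is,
\begin{equation}\label{eq:balance}
a^re^{-a}=b^re^{-b}.
\end{equation}
Also from \eqref{eq:const}, the estimator $\Omega^*/(N+d)$ with $d>-r$
has confidence
\begin{equation}\label{eq:conf}
c(p)=P_p[a/p\le N+d\le b/p].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
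Fix $t>M$, and write $q=p/t$ and $A(p)=P_p[\hat p\le p\mu_1]$. Since
$q\mu_1<p/\mu_2$,
\begin{equation}\label{eq:two}
c(p)\le A(p)-P_p[\hat p\le q\mu_1]
=A(p)-A(q)+\sum_{n\ge r}\pi_n\,\bigl(f_q(n)-f_p(n)\bigr),
\end{equation}
where $\pi_n=P[\hat p\le q\mu_1\mid N=n]\in[0,1]$. By \eqref{eq:f},
$f_q(n)>f_p(n)$ exactly when $n>m$, with
\[
m=r+\frac{r\log t}{\log\bigl((1-q)/(1-p)\bigr)}.
\]
The sum in \eqref{eq:two} is therefore at most
$P_p[N\le m]-P_q[N\le m]$. As $p\to0$, $mq\to a(t)$ and $mp\to b(t)$, so
this bound tends to $C(t)$ by \eqref{eq:poisson}.

Furthermore, $\liminf_{p\to0}\,[A(p)-A(p/t)]\le0$. Otherwise the
difference would exceed some $\delta>0$ for all $p$ up to some $p_0$,
and summing over $p=p_0,\dots,p_0/t^{k-1}$ would give $A(p_0)>k\delta$
for every $k$. Hence $\liminf_{p\to0}c(p)\le C(t)$, and letting
$t\downarrow M$ yields the bound $c^*$. For $\hat p=\Omega^*/N$,
\eqref{eq:conf} and \eqref{eq:poisson} give $c(p)\to c^*$.
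\end{proof}

Theorem~\ref{th:asympt} requires the first correction to
\eqref{eq:poisson}, which is classical; see, for instance,
\citet{Molenaar70}. Let $\phi(x)=x^{r-1}e^{-x}/(r-1)!$.

\begin{lemma}\label{lem:exp}
Let $x>0$ be fixed, and let $n=x/p+u$ be an integer, where $u$ remains
bounded as $p\to0$. Then
\[
T_r(n,p)=\gamma(r,x)+\frac p2\,\phi(x)\,(x-r+1+2u)+O(p^2).
\]
\end{lemma}

\begin{proof}
Let $y=np$ and $\psi_k(y)=y^ke^{-y}/k!$. For fixed $k$,
\begin{align*}
P_p[S_n=k]
&=\frac{y^k}{k!}\,(1-p)^{y/p-k}\prod_{i=0}^{k-1}\Bigl(1-\frac{ip}y\Bigr)\\
&=\psi_k(y)\Bigl[1-p\Bigl(\frac y2-k+\frac{k(k-1)}{2y}\Bigr)\Bigr]+O(p^2)
=\psi_k(y)-\frac{py}2\,\psi_k''(y)+O(p^2).
\end{align*}
Summing over $k<r$ gives
$T_r(n,p)=\gamma(r,y)-py\phi'(y)/2+O(p^2)$. The result follows from
$y\phi'(y)=(r-1-y)\phi(y)$ and $y=x+pu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asympt}]
Condition \eqref{eq:d} implies $d>-r$. By \eqref{eq:conf}, for small
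$p$, $c(p)=T_r(n_b,p)-T_r(n_a,p)$, with
\[
n_b=\lfloor b/p-d\rfloor>b/p-d-1,\qquad
n_a=\lceil a/p-d\rceil-1<a/p-d.
\]
By \eqref{eq:balance}, $a\phi(a)=b\phi(b)$, and thus $\phi(a)=M\phi(b)$.
Lemma~\ref{lem:exp} now gives
\begin{align*}
c(p)-c^*&\ge\frac p2\bigl[\phi(b)(b-r-1-2d)-\phi(a)(a-r+1-2d)\bigr]+O(p^2)\\
&=\frac p2\,\phi(b)\bigl[(M-1)(r+2d)-(M+1)\bigr]+O(p^2).
\end{align*}
The last bracket is positive by \eqref{eq:d}.
\end{proof}

The next lemma is the only tail estimate needed for the global result.
Part (i) is due to \citet{AS67}, and part (ii) is a variant of their
inequality for the opposite tail.

\begin{lemma}\label{lem:tails}
Let $s\ge2$ and $n\ge0$ be integers, $p\in(0,1)$ and $x>0$.
\begin{itemize}
\item[(i)] If $np\le x\le s-1$, then $T_s(n,p)\le\gamma(s,x)$.
\item[(ii)] If $(n+1)p\ge x\ge s+1$, then $T_s(n,p)\ge\gamma(s,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
It may be assumed that $n\ge s$, since (i) is otherwise trivial and the
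hypothesis of (ii) implies it. For $k\ge n$, let
$g(w)=\binom k{s-1}w^{s-1}(1-w)^{k-s+1}$. Conditioning on the last trial
gives $T_s(k+1,w)=T_s(k,w)+wg(w)$, and differentiating the binomial sum
gives $\partial T_s(k+1,w)/\partial w=(k+1)g(w)$. Consequently, for
$0<v<u<1$,
\begin{equation}\label{eq:step}
T_s(k+1,v)-T_s(k,u)=u\,g(u)-(k+1)\int_v^ug(w)\,dw.
\end{equation}

(i) Take $u=x/k$ and $v=x/(k+1)$. The function $g$ increases on
$[0,(s-1)/k]$, which contains $[v,u]$, and $(k+1)(u-v)=u$. Thus
\eqref{eq:step} is non-negative, and $T_s(k,x/k)$ is non-decreasing for
$k\ge n$. Its limit is $\gamma(s,x)$, so
$T_s(n,p)\le T_s(n,x/n)\le\gamma(s,x)$.

(ii) Take $u=x/(k+1)$ and $v=x/(k+2)$. The function $w^2g(w)$ decreases
on $[(s+1)/(k+2),1]$, which contains $[v,u]$. Hence
\[
(k+1)\int_v^ug(w)\,dw\ge(k+1)\,u^2g(u)\Bigl(\frac1v-\frac1u\Bigr)=u\,g(u).
\]
Thus \eqref{eq:step} is non-positive, and $T_s(k,x/(k+1))$ is
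non-increasing for $k\ge n$. Its limit is $\gamma(s,x)$, so
$T_s(n,p)\ge T_s(n,x/(n+1))\ge\gamma(s,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
The inequality $\log M\le\sqrt M-1/\sqrt M$, which is $z\le\sinh z$ for
$z=\frac12\log M$, gives $ab\le r^2$. Since $b\ge r+2$, it follows that
$a\le r^2/(r+2)\le r-1$.

For every integer $n\ge0$, $P_p[N+1\le n]=T_r(n,p)-f_p(n)$ and
$T_r(n,p)-T_{r+1}(n,p)=P_p[S_n=r]=(n/r)f_p(n)$. Therefore
\begin{equation}\label{eq:mix}
P_p[N+1\le n]=(1-p)\,T_r(n,p)+p\,T_{r+1}(n,p)
+\Bigl(\frac{np}r-1\Bigr)f_p(n).
\end{equation}
Let $i=\lceil a/p\rceil-1$ and $j=\lfloor b/p\rfloor$, so that
\[
ip<a\le r-1,\qquad (j+1)p>b\ge r+2.
\]
The last term of \eqref{eq:mix} is non-positive for $n=i$. It is
positive for $n=j$, because $j>jp>r+1$. In addition,
Lemma~\ref{lem:tails} gives $T_s(i,p)\le\gamma(s,a)$ and
$T_s(j,p)\ge\gamma(s,b)$, both for $s=r$ and for $s=r+1$. Thus, by
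\eqref{eq:conf},
\begin{align*}
c(p)&=P_p[N+1\le j]-P_p[N+1\le i]\\
&>(1-p)\bigl[\gamma(r,b)-\gamma(r,a)\bigr]
+p\bigl[\gamma(r+1,b)-\gamma(r+1,a)\bigr].
\end{align*}
The first bracket is $c^*$. So is the second, since
$\gamma(r,x)-\gamma(r+1,x)=x^re^{-x}/r!$ takes the same value at $a$ and
$b$, by \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MH}]
The left-hand sides of \eqref{eq:c34} and \eqref{eq:c5} equal
$\int_0^1M^u\,du$ and $1/\int_0^1M^{-u}\,du$, so both increase from $1$
to $\infty$ with $M$. At $M=10/3$, where $\log M>7/6$, the former is
less than $2$ and the latter is greater than $5/3$. For $r\in\{3,4\}$,
the right-hand side of \eqref{eq:c34} is at least $2$. That condition
thus forces $M>10/3$, and hence $M\log M/(M-1)>5/3\ge(r+2)/r$. For
$r\ge5$, \eqref{eq:c5} implies \eqref{eq:cond} directly.
Theorem~\ref{th:global} therefore applies in both cases.

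Finally, both right-hand sides exceed $1$ and decrease with $r$. The
conditions thus read $M\ge h(r)$, with $h$ decreasing on $\{3,4\}$ and
on $\{5,6,\dots\}$. Since $(6+\sqrt5)/5<5/3$, it also holds that
$h(5)<10/3<h(4)$.
\end{proof}

\end{document}
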